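\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\BP}{\mathbb P}
\newcommand{\BE}{\mathbb E}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Optimal growth conditions for the asymptotic enumeration of expansive multisets and selections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $c_n$ count the multisets of total size $n$ that can be formed when $a_j$ components of size $j$ are available. Granovsky and Stark proved the saddle point formula for $c_n$ when $a_jy^{-j}$ lies between constant multiples of $j^{r_1-1}$ and $j^{r_2-1}$, where $r_1>2r_2/3$. We prove it whenever $a_jy^{-j}$ lies between a multiple of $j^{r-1}$ and $\exp(o(j^{r/(r+2)}))$ for some $r>0$, and we show that this upper bound is best possible.

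For much more general $a_j$, we show that the formula forces aperiodicity and Lyapunov's condition. Conversely, these two conditions imply the formula if the Lyapunov ratio is $o((\log\log B)^{-1/2})$, where $B^2$ is the variance, and here $o$ cannot be replaced by $O$. We also find the optimal upper bound for monadic second order limit laws when $y>1$. It has the larger exponent $r/(r+1)$. The asymptotic formula is extended to selections and assemblies.
\end{abstract}

\section{Summary and historical remarks}

Let $a_j\ge0$, $j\ge1$, be integers, and suppose that there are $a_j$ different components of size $j$. A multiset is a finite unordered collection of components, with repetitions allowed, and its size is the sum of their sizes. The numbers $c_n$ of multisets of size $n$ have the generating function
\[
g(x)=\sum_{n\ge0}c_nx^n=\prod_{j\ge1}(1-x^j)^{-a_j}
=\exp\Big(\sum_{j\ge1}a_j^*x^j\Big),\qquad a_j^*=\frac1j\sum_{d\mid j}da_d .
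\]
We write $f\preceq h$ if $f\le Ch$ eventually, for some constant $C$. Let $y\ge1$ and put
\begin{equation}\label{pdef}
p_j=a_j^*y^{-j},\qquad U(x)=\sum_{j\le x}j^2p_j .
\end{equation}
Our standing assumption is that
\begin{equation}\label{standing}
g(x)\text{ converges for }|x|<1/y,\qquad \limsup_{x\to\infty}U(x)/x^2=\infty .
\end{equation}
The second condition holds if $a_j\succeq j^{r-1}y^j$ for some $r>0$. For $y=1$ it says only that there are infinitely many components.

We use Khintchine's probabilistic representation \cite{Kh}. For $\delta>0$ let $Z_j$ be independent Poisson variables with means $\lambda_j=p_je^{-j\delta}$, and let $Y_\delta=\sum_jjZ_j$. With $\sigma=\log y+\delta$,
\begin{equation}\label{rep}
\BP(Y_\delta=k)=c_ke^{-k\sigma}/g(e^{-\sigma}).
\end{equation}
The mean, variance, higher cumulants and Lyapunov ratio of $Y_\delta$ are the following functions of $\delta$:
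\[
M=\sum_jj\lambda_j,\qquad B^2=\sum_jj^2\lambda_j,\qquad
\rho_l=\sum_jj^l\lambda_j,\qquad \gamma=\frac{\rho_3}{B^3}.
\]
We have $e^{-1}\delta^2U(1/\delta)\le\delta^2B^2\le\sum_jp_j$. Hence $\delta B$ is unbounded as $\delta\to0$, the series $\sum_j p_j$ diverges, and $M,B\to\infty$. Define $\delta_n$ by $M(\delta_n)=n$, and put $\sigma_n=\log y+\delta_n$ and $B_n=B(\delta_n)$. Our subject is the formula
\begin{equation}\label{formula}
c_n\sim\frac{e^{n\sigma_n}}{\sqrt{2\pi B_n^2}}\prod_{j\ge1}(1-e^{-j\sigma_n})^{-a_j},\qquad n\to\infty .
\end{equation}
By (\ref{rep}), it follows from the local limit theorem
\begin{equation}\label{llt}
\sup_{k\in\mathbb Z}\Big|\sqrt{2\pi}\,B\,\BP(Y_\delta=k)-e^{-(k-M)^2/(2B^2)}\Big|\to0,\qquad\delta\to0 .
\end{equation}

For $y=1$, results of this type go back to Roth and Szekeres \cite{RS} and Richmond \cite{Ri}. Granovsky and Stark \cite[Theorem 1]{GS} proved (\ref{formula}) for \emph{expansive} multisets, those with $a_j\asymp j^{r-1}y^j$, $r>0$. Their Corollary 1 extends it to
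\begin{equation}\label{osc}
j^{r_1-1}y^j\preceq a_j\preceq j^{r_2-1}y^j,
\end{equation}
provided that $0<2r_2/3<r_1\le r_2$. They truncate the product defining $g$ at $j=n$. By Lemma \ref{trunc}, this makes no difference to any of our theorems or counterexamples concerning (\ref{formula}).

The restriction $r_1>2r_2/3$ comes from the work of Freiman and Granovsky \cite{FG} on assemblies. It is also assumed by Panagiotou and Ramzews \cite[Theorem 1.1]{PR}, who obtain the formula and many consequences from Hayman admissibility \cite{Ha}. Another line of work uses analytic continuation of $\sum_j a_jj^{-s}$; see \cite{GSE,DT,OY}, and see \cite{Gr} for necessary and sufficient conditions in that setting. The central and local limit theorems for families such as (\ref{rep}) are studied in \cite{Ba,CFFM,Ma} under the names Gaussian and strongly Gaussian.

Our main result determines how much oscillation can be allowed above an expansive lower bound.

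\begin{theorem}\label{main}
Let $r>0$ and $y\ge1$, and suppose that
\begin{equation}\label{cond}
j^{r-1}y^j\preceq a_j\le y^j\exp\big(o(j^{r/(r+2)})\big).
\end{equation}
Then (\ref{formula}) and (\ref{llt}) hold, and
\begin{equation}\label{ratio}
c_{n+1}/c_n=y\exp\big(\delta_n+o(\delta_n)\big).
\end{equation}
If $y>1$ or $r\ge1$, then for every $\eps>0$ formula (\ref{formula}) fails for some sequence with $j^{r-1}y^j\le a_j\le y^j\exp(\eps j^{r/(r+2)})$ for all large $j$.
\end{theorem}

When $y=1$ and $r<1$, the lower bound in (\ref{cond}) is the same as for $r=1$, because the $a_j$ are integers. Corollary \ref{parts} gives the sharp statement for that range.

\begin{corollary}\label{allr}
The conclusions (\ref{formula}), (\ref{llt}) and (\ref{ratio}) hold under (\ref{osc}) for all $0<r_1\le r_2$ and $y\ge1$.
\end{corollary}

We next drop the bounds on $a_j$. Two natural requirements remain. One is Lyapunov's condition $\gamma\to0$, which gives the central limit theorem. The other is \emph{aperiodicity}:
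\begin{equation}\label{aper}
\sum_{j\ge1}p_j(1-\cos jt)=\infty\qquad\text{for all }0<t\le\pi .
\end{equation}
It follows from the lower bound in (\ref{cond}), and for $y=1$ it is equivalent to $\gcd\{j:a_j>0\}=1$. One might expect these two requirements to characterize (\ref{formula}). They are necessary, and they miss being sufficient by a factor $\sqrt{\log\log B}$.

\begin{theorem}\label{general}
Assume only (\ref{standing}).
\begin{itemize}
\item[(i)] The statements (\ref{formula}) and (\ref{llt}) are equivalent. They imply (\ref{aper}), and they imply that $\gamma\to0$ as $\delta\to0$.
\item[(ii)] Both statements are true if (\ref{aper}) holds and
\begin{equation}\label{loglog}
\gamma=o\big((\log\log B)^{-1/2}\big),\qquad\delta\to0 .
\end{equation}
\item[(iii)] Part (ii) is false with $O$ in place of $o$, even for $y=2$ and $a_j\ge j2^j$.
\end{itemize}
\end{theorem}

There is an exact criterion in a class that includes the critical growth rate of Theorem \ref{main}. Put
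\[
\xi_j=\frac{j}{\log\big(j(1+p_j)\big)}\quad(j\ge2),\qquad
\ell=\liminf_{j\to\infty}\frac{U(\xi_j)}{j^2}.
\]

\begin{theorem}\label{iff}
If $\ell>0$, then (\ref{formula}) holds if and only if (\ref{aper}) holds and $\gamma\to0$. If $\ell=\infty$, then (\ref{formula}) holds if and only if (\ref{aper}) does.
\end{theorem}

The only sequences left undecided by Theorems \ref{general} and \ref{iff} are the aperiodic ones for which $\ell=0$ and $\gamma\to0$ but (\ref{loglog}) fails. For $y=1$, Theorem \ref{iff} allows most of the $a_j$ to vanish.

\begin{corollary}\label{parts}
Let $y=1$ and $\gcd\{j:a_j>0\}=1$, and put $A(x)=\sum_{j\le x}a_j$. Then (\ref{formula}) holds in each of the following cases:
\begin{itemize}
\item[(a)] $A(x)\succeq x^r$ and $a_j\le\exp(o(j^{r/(r+2)}))$, for some $r>0$;
\item[(b)] $A(x)/\log^2x\to\infty$ and $a_j$ is bounded by a polynomial in $j$.
\end{itemize}
In (a), the bound $a_j\le\exp(\eps j^{r/(r+2)})$ for large $j$ does not suffice, for any $r,\eps>0$. In (b), the bound $A(x)\ge C\log^2x$ for large $x$ does not suffice for any $C$, even if $a_j\in\{0,1\}$.
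\end{corollary}

The usual proofs of (\ref{formula}) show that the characteristic function of $Y_\delta$ is $o(1/B)$ away from the origin. In our generality this can be false; see Example \ref{nothayman}. We instead use positive definiteness to compare its integrals over successive dyadic ranges.

We turn to logical limit laws. Consider a class of finite relational structures that is closed under disjoint unions and under taking components, and that has $a_j$ connected members of size $j$ up to isomorphism. The class has a monadic second order limit law if, for each monadic second order sentence, the proportion of its $c_n$ members of size $n$ satisfying the sentence converges. As in \cite{GS}, we use the following form of Compton's theorem \cite{Co}.

\begin{theorem}[{\cite[Corollary 8.1]{BB}}]\label{compton}
Such a class has a monadic second order limit law if $c_{n+1}/c_n\to y\ge1$ and $c_{n+1}\ge yc_n$ for all large $n$.
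\end{theorem}

In \cite{GS} these hypotheses are verified under (\ref{osc}) with $r_1>2r_2/3$. They hold well beyond the point where (\ref{formula}) breaks down.

\begin{theorem}\label{logic}
Let $K,r>0$ and $y\ge1$. Suppose that $a_j\ge Kj^{r-1}y^j$ for all large $j$ and that
\begin{equation}\label{kappa}
\limsup_{j\to\infty}\frac{\log(a_jy^{-j})}{j^{r/(r+1)}}<\kappa:=\frac{r+1}{r}\big(K\Gamma(r+1)\big)^{1/(r+1)} .
\end{equation}
Then the hypotheses of Theorem \ref{compton} hold, so there is a monadic second order limit law. If $y>1$ and equality is allowed in (\ref{kappa}), then both $c_{n+1}/c_n\to y$ and the limit law can fail.
\end{theorem}

For $y=1$ the limit law is essentially contained in the sandwich theorems of Bell and Burris \cite{BB2}. Our proof for general $y$ uses their idea of comparing the component counts with the total counts of a smaller class.

A selection is a multiset in which no component is repeated. The numbers $\tilde c_n$ of selections have the generating function $\prod_j(1+x^j)^{a_j}$. Assemblies have the exponential generating function $\exp(\sum_ja_jx^j)$, where the $a_j\ge0$ need not be integers.

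\begin{theorem}\label{selection}
Replace $a_j^*$ by $a_j$ in (\ref{pdef}) and in all quantities derived from it, and assume (\ref{standing}). Suppose that (\ref{aper}) holds and that either $\ell=\infty$ or (\ref{loglog}) holds. This is the case under (\ref{cond}). Then
\[
[x^n]\exp\Big(\sum_ja_jx^j\Big)\sim\frac{e^{n\sigma_n}}{\sqrt{2\pi B_n^2}}\exp\Big(\sum_ja_je^{-j\sigma_n}\Big)
\]
and
\[
\tilde c_n\sim\frac{e^{n\tilde\sigma_n}}{\sqrt{2\pi\tilde B_n^2}}\prod_{j\ge1}(1+e^{-j\tilde\sigma_n})^{a_j},
\]
where $\sum_jja_j/(e^{j\tilde\sigma_n}+1)=n$ and $\tilde B_n^2=\sum_jj^2a_je^{j\tilde\sigma_n}/(e^{j\tilde\sigma_n}+1)^2$.
\end{theorem}

The sufficient conditions for (\ref{formula}) are proved in Section 2 and the necessary ones in Section 3. Theorem \ref{logic} is proved in Section 4, the counterexamples to (\ref{formula}) are built in Section 5, and Theorem \ref{selection} is proved in Section 6.

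\begin{example}
Take forests of directed paths with $k$-coloured vertices, in which each path with an even number of vertices also carries $m\ge1$ distinct markers, placed on arbitrary vertices. Then $a_j=k^j$ for odd $j$ and $a_j=j^mk^j$ for even $j$. Here $r_1=1$ and $r_2=m+1$, so $r_1>2r_2/3$ fails. Corollary \ref{allr} and Theorem \ref{logic} both apply.
\end{example}

\begin{example}\label{nothayman}
Let $a_1=1$, let $a_j=j^m$ for even $j$, where $m\ge0$ is an integer, and let $a_j=0$ otherwise. Corollary \ref{parts} gives (\ref{formula}). However, $|\BE e^{i\pi Y_\delta}|=\tanh(\delta/2)$ is much larger than $1/B$, so $g$ is not Hayman admissible.
\end{example}

\section{Asymptotics for multisets with irregular parameters}

Limits are taken as $\delta\to0$ unless stated otherwise. Apart from Corollary \ref{parts} and Lemma \ref{trunc}, the arguments of this section apply to arbitrary real $p_j\ge0$ satisfying (\ref{standing}), with $g(x/y)=\exp(\sum_jp_jx^j)$.

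Put $F=\sum_j\lambda_j=\log g(e^{-\sigma})$ and $J=2\rho_3/B^2=2\gamma B$. Differentiating in $\delta$ gives
\begin{equation}\label{derivs}
F'=-M,\quad M'=-B^2,\quad (B^2)'=-\rho_3,\quad\rho_3'=-\rho_4,\quad(1/B)'=\gamma/2 .
\end{equation}
By the Cauchy--Schwarz inequality, $B^4\le M\rho_3$ and $\rho_3^2\le B^2\rho_4$. Hence
\begin{equation}\label{cs}
B\le\gamma M,\qquad J\text{ is nonincreasing in }\delta .
\end{equation}
Also $J\to\infty$, because $\rho_3\ge L(B^2-U(L))$ for each fixed $L$. Since $\sum_{j>J}j^2\lambda_j\le\rho_3/J$,
\begin{equation}\label{half}
\sum_{j\le J}j^2\lambda_j\ge B^2/2 .
\end{equation}
Define
\[
\psi(t)=|\BE e^{itY_\delta}|=\exp\Big(-\sum_j\lambda_j(1-\cos jt)\Big),\qquad
W_\delta(L)=\frac1{L^2}\sum_{j\le L}j^2\lambda_j .
\]
As $1-\cos u\ge u^2/3$ for $|u|\le2$, we have
\begin{equation}\label{psibounds}
\psi(t)\le e^{-t^2B^2/6}\quad(|t|\le2/J),\qquad\psi(t)\le e^{-W_\delta(1/t)/3}\quad(t>0).
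\end{equation}
Finally, $X=(Y_\delta-M)/B$ satisfies
\begin{equation}\label{Rdef}
\BE e^{iuX}=e^{-u^2/2+R(u)},\qquad
R(u)=\sum_j\lambda_j\Big(e^{iuj/B}-1-\frac{iuj}B+\frac{u^2j^2}{2B^2}\Big),
\end{equation}
and $|R(u)|\le\gamma|u|^3/6$.

The first lemma is a classical property of nonnegative positive definite functions, and the argument goes back to Wiener; see \cite{GT}.

\begin{lemma}\label{wiener}
Let $f(t)=\exp(-\sum_j\mu_j(1-\cos jt))$, where $\mu_j\ge0$ and $\sum_j\mu_j<\infty$. If $I$ is an interval of length $|I|\ge h>0$, then
\[
\int_If\le\frac{8|I|}h\int_0^hf .
\]
\end{lemma}

\begin{proof}
We have $f(t)=\sum_{k\in\mathbb Z}f_ke^{ikt}$ with summable $f_k\ge0$. The function $\Delta(t)=\max(0,1-|t|/h)$ has a nonnegative Fourier transform $\hat\Delta$. So for every real $s$,
\[
\frac12\int_{s-h/2}^{s+h/2}f\le\int\Delta(t-s)f(t)\,dt=\sum_kf_k\hat\Delta(k)e^{iks}\le\int\Delta f\le2\int_0^hf .
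\]
Now cover $I$ by at most $2|I|/h$ intervals of length $h$.
\end{proof}

If the components of size at most $L$ carry a variance much larger than $L^2$, then the doubling constant at frequency $1/L$ is exponentially close to $1$.

\begin{lemma}\label{doubling}
There is an absolute constant $C$ such that, for all $\beta,\delta,L>0$,
\[
\int_0^{2/L}\psi^\beta\le\big(1+Ce^{-\beta W_\delta(L)/4}\big)\int_0^{1/L}\psi^\beta .
\]
\end{lemma}

\begin{proof}
Write $\psi^\beta=f_1f_2$, where $f_1$ contains the factors with $j\le L$. Put $w=\beta W_\delta(L)$ and $h=L^{-1}(1+w)^{-1/2}$. Then $f_1\le e^{-w/3}$ on $[1/L,2/L]$. Since $1-\cos u\le u^2/2$, we also have $f_1\ge e^{-1/2}$ on $[0,h]$. Applying Lemma \ref{wiener} to $f_2$ gives
\[
\int_{1/L}^{2/L}f_1f_2\le8\sqrt{1+w}\,e^{-w/3}\int_0^hf_2
\le8\sqrt{e(1+w)}\,e^{-w/3}\int_0^{1/L}f_1f_2 .\qedhere
\]
\end{proof}

To bound $W_\delta(L)$ from below, we go back to the parameter value at which $J$ was equal to $L$. For $L\ge J(1)$ let $\tau_L$ be the largest solution of $J(\tau)=L$ in $(0,1]$. Then $\tau_L\to0$ as $L\to\infty$. If $\delta\le1$ and $L\le J(\delta)$, then $\delta\le\tau_L$. Each $\lambda_j$ is nonincreasing in $\delta$, so (\ref{half}) gives
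\begin{equation}\label{Wlower}
W_\delta(L)\ge W_{\tau_L}(L)\ge\frac{B(\tau_L)^2}{2L^2}=\frac1{8\gamma(\tau_L)^2},\qquad J(1)\le L\le J(\delta).
\end{equation}

\begin{lemma}\label{local}
Suppose that (\ref{aper}) holds, that $\gamma\to0$, and that for every $c>0$
\begin{equation}\label{scales}
\sum_{k\ge0:\ 2^k\le J}\exp\big(-cW_\delta(2^k)\big)=O(1).
\end{equation}
Then for every $\beta>0$,
\begin{equation}\label{minor}
\int_0^\pi\psi^\beta=O(1/B),\qquad
\lim_{T\to\infty}\limsup_{\delta\to0}B\int_{T/B}^\pi\psi^\beta=0,
\end{equation}
and (\ref{llt}) holds.
\end{lemma}

\begin{proof}
Let $2^m\le J<2^{m+1}$. By (\ref{psibounds}), $\int_0^{2^{-m}}\psi^\beta=O(1/B)$. Apply Lemma \ref{doubling} with $L=2^m,2^{m-1},\dots,1$. By (\ref{scales}) the product of the resulting factors is bounded, so $\int_0^2\psi^\beta=O(1/B)$. Lemma \ref{wiener} extends this bound to $[0,\pi]$.

Next we show that
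\begin{equation}\label{sup}
\lim_{T\to\infty}\limsup_{\delta\to0}\max_{T/B\le t\le\pi}\psi(t)=0 .
\end{equation}
Fix $\eta>0$. On $[T/B,1/J]$ we have $\psi\le e^{-T^2/6}$. By (\ref{psibounds}), (\ref{Wlower}) and $\gamma\to0$, there is an $L_0$, independent of $\delta$, such that $\psi\le\eta$ on $[1/J,1/L_0]$. On $[1/L_0,\pi]$ the continuous functions $\psi$ decrease pointwise to $0$ as $\delta\downarrow0$, by (\ref{aper}). The convergence is uniform by Dini's theorem. This proves (\ref{sup}).

The second part of (\ref{minor}) now follows from
\[
\int_{T/B}^\pi\psi^\beta\le\max_{[T/B,\pi]}\psi^{\beta/2}\cdot\int_0^\pi\psi^{\beta/2}.
\]
By Fourier inversion, the left side of (\ref{llt}) is at most
\[
\int_{|u|\le T}\big|\BE e^{iuX}-e^{-u^2/2}\big|\,du+2B\int_{T/B}^\pi\psi+\int_{|u|>T}e^{-u^2/2}\,du .
\]
For fixed $T$ the first term tends to $0$ by (\ref{Rdef}). Letting $T\to\infty$ completes the proof.
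\end{proof}

\begin{proof}[Proof of Theorem \ref{general}(ii)]
For large $L$ we have $L=2\gamma(\tau_L)B(\tau_L)\le B(\tau_L)$. Given $c>0$, it follows from (\ref{loglog}) and (\ref{Wlower}) that $cW_\delta(2^k)\ge2\log k$ whenever $k\ge k_0(c)$ and $2^k\le J$. Thus (\ref{scales}) holds and Lemma \ref{local} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{iff}]
Necessity is part of Theorem \ref{general}(i), which is proved in Section 3. For sufficiency fix $0<\ell'<\ell$, so that $U(\xi_j)\ge\ell'j^2$ for large $j$. In particular $\xi_j\to\infty$. Taking $j=\lfloor L\log L\rfloor$ and using $\xi_j\le j/\log j\le L$, we get
\begin{equation}\label{Ulog}
U(L)\succeq L^2\log^2L .
\end{equation}
Let $J_0=J_0(\delta)$ be the largest $j$ with $\xi_j\le5/\delta$. Since $\xi_j\le j/\log j$, we have $\delta J_0\to\infty$. For $j>J_0$ we have $j\delta>5\log(j(1+p_j))$, and hence $\lambda_j\le j^{-5}$. So for small $\delta$,
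\begin{equation}\label{J0}
\rho_3\le J_0B^2+2,\qquad J\le3J_0,\qquad e^5B^2\ge U(5/\delta)\ge\ell'J_0^2 .
\end{equation}
It follows that $\limsup\gamma\le(e^5/\ell')^{1/2}$. In particular, $\gamma\to0$ if $\ell=\infty$.

By (\ref{Ulog}) and (\ref{J0}), there are constants $c_1,L_1>0$ such that, for $L\ge L_1$ and small $\delta$,
\[
W_\delta(L)\ge e^{-5}L^{-2}U\big(\min(L,5/\delta)\big)\ge c_1\min\big(\log^2L,\ (J/L)^2\big).
\]
This gives (\ref{scales}), and Lemma \ref{local} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, first assertion]
We have
\begin{equation}\label{pbounds}
a_jy^{-j}\le p_j\le j\max_{d\le j}a_dy^{-d}.
\end{equation}
So (\ref{cond}) gives $U(x)\succeq x^{r+2}$ and $\xi_j/j^{2/(r+2)}\to\infty$, and therefore $\ell=\infty$.

Fix $\eta>0$ and put $m=\lceil1/\delta\rceil$. For $\eta\delta\le t\le\pi$ and small $\delta$,
\[
\sum_{m<j\le2m}(1-\cos jt)\ge m-\Big|\frac{\sin(mt/2)}{\sin(t/2)}\Big|\ge c_\eta m,
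\]
where $c_\eta>0$. Since $\lambda_j\succeq m^{r-1}$ for these $j$, there is $c_\eta'>0$ with
\begin{equation}\label{far}
\psi(t)\le\exp(-c_\eta'\delta^{-r}),\qquad\eta\delta\le t\le\pi .
\end{equation}
This implies (\ref{aper}). The preceding proof now gives (\ref{minor}), (\ref{llt}) and (\ref{formula}).

For (\ref{ratio}) take $\delta=\delta_n$. By (\ref{rep}),
\[
c_{n+1}/c_n=ye^\delta\,\BP(Y_\delta=n+1)/\BP(Y_\delta=n).
\]
Fourier inversion gives
\[
|\BP(Y_\delta=n+1)-\BP(Y_\delta=n)|\le\frac1\pi\int_0^\pi t\psi(t)\,dt
\le\eta\delta\int_0^\pi\psi+\max_{[\eta\delta,\pi]}\psi^{1/2}\int_0^\pi\psi^{1/2}.
\]
Since $\eta$ is arbitrary, (\ref{minor}) and (\ref{far}) show that the left side is $o(\delta/B)$. As $\BP(Y_\delta=n)\asymp1/B$, this proves (\ref{ratio}).
\end{proof}

Corollary \ref{allr} is a special case, with $r=r_1$.

\begin{proof}[Proof of Corollary \ref{parts}, first assertion]
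For $y=1$ the series in (\ref{aper}) equals
\[
\sum_da_d\sum_{k\ge1}\frac{1-\cos kdt}{k}.
\]
The inner sum diverges unless $dt\in2\pi\mathbb Z$, so (\ref{aper}) is equivalent to the gcd condition. Moreover,
\[
U(x)=\sum_{d\le x}a_dd^2\sum_{k\le x/d}k\ge x^2A(x)/4 .
\]
In case (a) we get $\ell=\infty$ as in the preceding proof. In case (b) we have $\xi_j\asymp j/\log j$, so $U(\xi_j)/j^2\succeq A(\xi_j)/\log^2j\to\infty$. In both cases Theorem \ref{iff} applies.
\end{proof}

Finally we compare (\ref{formula}) with the version in \cite{GS}.

\begin{lemma}\label{trunc}
Suppose that $\gamma\to0$ or $\ell>0$. Replace $g$ by $\prod_{j\le n}(1-x^j)^{-a_j}$ in (\ref{formula}) and in the definitions of $\sigma_n$ and $B_n$. Then the right side of (\ref{formula}) changes by a factor $1+o(1)$.
\end{lemma}

\begin{proof}
In both cases $\gamma=O(1)$ and $B=o(M)$. If $\gamma\to0$, this follows from (\ref{cs}). If $\ell>0$, then (\ref{cs}) and (\ref{J0}) give $\gamma=O(1)$, $M\succeq B^2/J_0$ and $M\succeq\delta U(5/\delta)\succeq\delta J_0^2$. Hence $M^2/B^2\succeq\delta J_0\to\infty$.

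Truncation leaves $\lambda_j$ unchanged for $j\le n$ and does not increase the other $\lambda_j$. At $\delta_n$ it therefore lowers $F$, $M$ and $B^2$ by at most
\[
\rho_3/n^3=o(1),\qquad\rho_3/n^2=o(B_n),\qquad\rho_3/n=o(B_n^2),
\]
respectively. Denote truncated quantities by hats. Since $\hat M'=-\hat B^2$ and $\hat B$ is decreasing, we get $0\le\delta_n-\hat\delta_n=o(1/B_n)$. As $(1/B)'=O(1)$ and $1/B\to0$, it follows that $\hat\delta_n>0$ and $B(\hat\delta_n)\sim B_n$. Now $\hat B(\delta_n)\le\hat B(\hat\delta_n)\le B(\hat\delta_n)$ gives $\hat B(\hat\delta_n)\sim B_n$. Lastly, $n\delta+\hat F(\delta)$ has derivative $o(B_n)$ on $[\hat\delta_n,\delta_n]$, so it varies there by $o(1)$.
\end{proof}

\section{Necessary conditions for the asymptotic formula}

Here we prove Theorem \ref{general}(i). Put $\theta_k=\sqrt{2\pi}B_k\BP(Y_{\delta_k}=k)$, so that (\ref{formula}) says that $\theta_k\to1$. We first express the whole distribution of $Y_\delta$ through the $\theta_k$.

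Fix $\delta$ and write $M=M(\delta)$, $B=B(\delta)$. For $x>-M/B$ define $\delta(x)$ by $M(\delta(x))=M+xB$, and put $V(x)=B(\delta(x))^2/B^2$. Then $V(0)=1$ and, by (\ref{derivs}),
\begin{equation}\label{Vder}
\delta'(x)=-\frac1{BV},\qquad(\sqrt V)'=\frac{\gamma(\delta(x))}2,\qquad
(VV')'=\frac{\rho_4(\delta(x))}{B^4V}.
\end{equation}
Also $V'=J(\delta(x))/(2B)$, so $V$ is increasing and, by (\ref{cs}), convex.

Let $k=M+xB$ be a positive integer. By (\ref{rep}), the logarithm of $\BP(Y_{\delta_k}=k)/\BP(Y_\delta=k)$, when $c_k>0$, is
\[
(M+xB)(\delta-\delta(x))+F(\delta)-F(\delta(x)).
\]
This function of $x$ vanishes at $0$ together with its derivative $B(\delta-\delta(x))$, and its second derivative is $1/V$. Therefore
\begin{equation}\label{profile}
\sqrt{2\pi}\,B\,\BP(Y_\delta=k)=\theta_ke^{-G(x)},\qquad
G(x)=\int_0^x\frac{x-s}{V(s)}\,ds+\frac12\log V(x).
\end{equation}

The next proof is guided by the classical correction term $\rho_4/(8B^4)-5\gamma^2/24$ in the saddle point approximation \cite{Da}. At a point where $\gamma'\ge0$, this term is at most $-\gamma^2/48$. No local expansion is available to us, so we detect the term after smoothing.

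\begin{lemma}\label{necessary}
If (\ref{formula}) holds, then $\gamma\to0$.
\end{lemma}

\begin{proof}
By (\ref{derivs}), $\delta^{-1}\int_0^\delta\gamma=2/(\delta B)$. Since $\delta B$ is unbounded, $\liminf\gamma=0$. Suppose that $\limsup\gamma>0$, and fix a small $\eps$ with $0<\eps<\limsup\gamma$. All implied constants in this proof are absolute.

By continuity there are arbitrarily small pairs $\delta_*<\delta$ with
\[
\gamma(\delta_*)\le\eps/2,\qquad\gamma(\delta)=\eps,\qquad\gamma\le\eps\ \text{ on }[\delta_*,\delta].
\]
We let $\delta\to0$ through such values. The inequality $\gamma'(\delta)\ge0$ reads
\begin{equation}\label{rho4}
\rho_4(\delta)/B^4\le\tfrac32\eps^2 .
\end{equation}
Put $h=\eps^{3/4}$ and $w(x)=h^{-1}e^{-x^2/(2h^2)}$. We estimate $\BE w(X)$ in two ways.

\emph{Lower bound.} Define $x_*>0$ by $\delta(x_*)=\delta_*$. By convexity, $V(x)\ge1+\eps x$ everywhere. By (\ref{Vder}), $\sqrt{V(x)}\le1+\eps x/2$ on $[0,x_*]$. Since
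\[
\eps=V'(0)\le V'(x_*)\le(\eps/2)\sqrt{V(x_*)},
\]
we have $x_*\ge2/\eps>1$. By (\ref{cs}), $M/B\ge1/\eps$, so $V$ is defined on $[-1,0]$. On that interval $\delta(x)\ge\delta$, so (\ref{Vder}) and (\ref{rho4}) give $V''\le\rho_4(\delta)/(B^4V^2)=O(\eps^2)$. Thus $V(x)=1+\eps x+O(\eps^2x^2)$ on $[-1,1]$, and
\[
G(x)=\frac{x^2}2+\frac{\eps x}2+O(\eps^{5/2}),\qquad|x|\le\sqrt\eps .
\]
In this range $k\ge(1-\eps)M\to\infty$, so $\theta_k\to1$ uniformly. Summing (\ref{profile}) over the range gives
\begin{align}
\liminf\BE w(X)&\ge\frac{1-O(\eps^{5/2})}{\sqrt{2\pi}}\int_{|x|\le\sqrt\eps}w(x)e^{-x^2/2}\cosh(\eps x/2)\,dx\notag\\
&\ge(1+h^2)^{-1/2}-O(\eps^{5/2}).\label{lower}
\end{align}

\emph{Upper bound.} We have
\[
\BE w(X)=\frac1{\sqrt{2\pi}}\int_{\mathbb R}e^{-h^2u^2/2}\,\mathrm{Re}\,\BE e^{iuX}\,du .
\]
The range $|u|>1/\eps$ contributes $O(\eps^3)$, because $h/\eps=\eps^{-1/4}$. So does the range $\eps^{-1/4}<|u|\le1/\eps$, where $|\BE e^{iuX}|\le e^{-u^2/6}$ by (\ref{psibounds}) and $J=2\eps B$. By (\ref{Rdef}) and (\ref{rho4}),
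\[
0\le\mathrm{Re}\,R(u)\le\frac{\eps^2u^4}{16},\qquad
\mathrm{Im}\,R(u)=-\frac{\eps u^3}6+O(\eps^2u^4).
\]
Hence, for $|u|\le\eps^{-1/4}$,
\[
\mathrm{Re}\,\BE e^{iuX}\le e^{-u^2/2}\Big(1+\frac{\eps^2u^4}{16}-\frac{\eps^2u^6}{72}+O\big(\eps^3(1+u^{12})\big)\Big).
\]
The fourth and sixth Gaussian moments are $3$ and $15$, and $\frac3{16}-\frac{15}{72}=-\frac1{48}$. Therefore
\[
\BE w(X)\le(1+h^2)^{-1/2}-\frac{\eps^2}{48}+O(\eps^3).
\]
For small $\eps$ this contradicts (\ref{lower}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}(i)]
We know that (\ref{llt}) implies (\ref{formula}). Assume (\ref{formula}). Then $\gamma\to0$ by Lemma \ref{necessary}, and $B=o(M)$ by (\ref{cs}). So, uniformly for $|x|\le T$, we have $\delta(x)\to0$, $V(x)\to1$ and $G(x)\to x^2/2$. By (\ref{profile}), this gives (\ref{llt}) on the range $|k-M|\le TB$, for each fixed $T\ge1$.

For the remaining $k$, fix $k_0$ such that $c_{k_0}>0$ and $\gamma\le1$ on $(0,\delta_{k_0}]$. The function $G$ increases for $x\ge0$. Suppose that $x\le-1$ and $M+xB\ge k_0$, and put $v=\sqrt{V(x)}\le1$. By (\ref{Vder}),
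\[
G'(x)=-\int_x^0\frac{ds}{V(s)}+\frac{\gamma(\delta(x))}{2v}
\le-\int_0^v\frac{dt}{(v+t/2)^2}+\frac1{2v}=-\frac1{6v}<0 .
\]
The $\theta_k$ are bounded, so $B\,\BP(Y_\delta=k)\le Ce^{-T^2/2}+o(1)$ for all $k\ge k_0$ with $|k-M|>TB$. For $k<k_0$, (\ref{rep}) gives $\BP(Y_\delta=k)=O(\BP(Y_\delta=k_0))$. Letting $T\to\infty$ proves (\ref{llt}).

Finally, (\ref{llt}) and Chebyshev's inequality give
\[
|1-e^{it}|\,\psi(t)\le\sum_k|\BP(Y_\delta=k)-\BP(Y_\delta=k-1)|\to0 .
\]
So $\psi(t)\to0$ for each $t\in(0,\pi]$, which is (\ref{aper}).
\end{proof}

\section{Logical limit laws for multisets with irregular parameters}

\begin{proof}[Proof of Theorem \ref{logic}]
Let $p_j^0=Kj^{r-1}$ for $j\ge j_0$ and $p_j^0=0$ otherwise, where $j_0$ is so large that $q_j:=p_j-p_j^0\ge0$ for all $j$. Put $d_n=c_ny^{-n}$ and
\[
\sum_md_m^0x^m=\exp\Big(\sum_jp_j^0x^j\Big),\qquad\sum_kh_kx^k=\exp\Big(\sum_jq_jx^j\Big).
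\]
Terms with negative index are $0$. With $e_m=d_m^0-d_{m-1}^0$ we have
\begin{equation}\label{conv}
d_n=\sum_md_m^0h_{n-m},\qquad d_n-d_{n-1}=\sum_me_mh_{n-m}.
\end{equation}
The proof of (\ref{ratio}) applies to the sequence $p^0$, whose saddle points satisfy $\delta_m^0\sim(K\Gamma(r+1)/m)^{1/(r+1)}$. It gives $\log(d_m^0/d_{m-1}^0)\sim\delta_m^0$. Consequently
\[
e_m\sim\delta_m^0d_m^0,\qquad\log e_m\sim\log d_m^0\sim\kappa m^{r/(r+1)} .
\]

Fix $\eta>0$. By (\ref{kappa}) and (\ref{pbounds}), there is an $m_0$ such that
\[
0<e_m\le\eta d_m^0\quad\text{and}\quad\max_{j\le m}jq_j\le e_m\qquad\text{for all }m\ge m_0 .
\]
Put $H_n=\sum_{0\le m<m_0}h_{n-m}$ and $S_n=\sum_{m\ge m_0}e_mh_{n-m}$. For $0\le l<m_0$,
\[
(n-l)h_{n-l}=\sum_{j\ge1}jq_jh_{n-l-j}\le CH_n+S_n ,
\]
where $C$ does not depend on $n$. The two terms on the right come from $j+l<m_0$ and $j+l\ge m_0$. Summing over $l$ shows that $H_n=O(S_n/n)$. By (\ref{conv}), for large $n$,
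\[
d_n-d_{n-1}=S_n\big(1+O(1/n)\big),\qquad0<e_n\le S_n\le\eta d_n .
\]
So $d_n$ is eventually increasing. Since $\eta$ is arbitrary, $d_{n-1}/d_n\to1$. These are the hypotheses of Theorem \ref{compton}.

For the last assertion let $y>1$. Start from $a_j=\lceil Kj^{r-1}y^j\rceil$ for $j\ge j_0$ and $a_j=0$ otherwise. After any finite number of components has been added, we still have $p_j\sim Kj^{r-1}$, and so $F(\delta)\sim K\Gamma(r)\delta^{-r}$. The inequality $d_n\le e^{n\delta+F(\delta)}$ at $\delta=\delta_n^0$ then gives $\log d_n\le(\kappa+o(1))n^{r/(r+1)}$. Also $c_n\ge c_{n-1}$ for large $n$, by the first part.

Now repeat the following step: choose a large $N$ and add $Nc_N$ components of size $N$, where $c_N$ is the current count. This multiplies $c_N$ by $N+1$ and leaves the earlier counts unchanged. If the successive $N$ grow fast enough, the upper limit in (\ref{kappa}) is at most $\kappa$ for the final sequence. Along the chosen $N$,
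\[
c_N/c_{N-1}\to\infty,\qquad a_N/c_N\to1,\qquad a_{N-1}/c_{N-1}\to0,
\]
the last because $d_n\ge d_n^0$.

The number of unlabelled connected graphs on $j$ vertices grows faster than exponentially. So for large $j_0$ these $a_j$ are realized by a class of graphs. Connectedness is a monadic second order property, and in this class its probability $a_n/c_n$ has no limit.
\end{proof}

\section{Explicit counterexamples at the critical growth rates}

\begin{proof}[Proof of the negative assertions in Theorem \ref{main} and Corollary \ref{parts}]
By Lemma \ref{necessary}, it is enough to arrange that $\gamma\not\to0$. One component of size $j$ contributes
\begin{equation}\label{one}
\frac{j^2}{4\sinh^2(j\sigma/2)}\le C\delta^{-2}e^{-j\delta/2}
\end{equation}
to $B^2$, and at least $j^3e^{-j\sigma}$ to $\rho_3$.

For Theorem \ref{main}, start from $a_j=\lceil j^{r-1}y^j\rceil$. For Corollary \ref{parts}(a), start from $a_j=\lfloor j^r\rfloor-\lfloor(j-1)^r\rfloor$. In each case $B^2\le C_1\delta^{-r-2}$ for small $\delta$. This follows from $p_j\sim j^{r-1}$ if $y>1$, and from (\ref{one}) if $y=1$. By (\ref{one}), after finitely many components have been added we still have $B^2\le2C_1\delta^{-r-2}$ for all sufficiently small $\delta$.

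Repeat the following step. Choose a large $N$, put $\tau=\frac\eps2N^{-2/(r+2)}$, and add $\lceil y^Ne^{N\tau}\rceil$ components of size $N$. This respects the bound $a_N\le y^N\exp(\eps N^{r/(r+2)})$. At $\delta=\tau$ the new components contribute at least $N^3$ to $\rho_3$ and $(1+o(1))N^2$ to $B^2$. Hence
\begin{equation}\label{spike}
\rho_3(\tau)\ge N^3/2,\qquad B(\tau)^2\le C_2N^2,
\end{equation}
with $C_2$ independent of the step. At any fixed $\delta>0$, the contribution of the new components to $B^2$ tends to $0$ as $N\to\infty$. So if the successive $N$ grow fast enough, the final sequence satisfies (\ref{spike}) for every step, with $2C_2$ in place of $C_2$. Thus $\gamma\not\to0$.

For Corollary \ref{parts}(b), start from a set of parts that contains $1$ and has $A(x)\sim2C\log^2x$. By (\ref{one}), $B^2=O(\delta^{-2}\log^2(1/\delta))$. At each step put $\tau=(\log N)/(2N)$ and include all integers in $[N,N+\sqrt N]$ among the parts. Each of them has $e^{-j\tau}\sim N^{-1/2}$. So (\ref{spike}) holds again, and we conclude as before.
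\end{proof}

The next construction is modelled on Riesz products. It places a weak periodicity on each of many dyadic scales, and their effects multiply.

\begin{proof}[Proof of Theorem \ref{general}(iii)]
To a large integer $\Lambda$ associate
\[
m=\lceil e^{13\Lambda}\rceil,\qquad N=2^m,\qquad\tau=(\Lambda N^2)^{-1/4},\qquad S=\{N,2N,\dots,2^{m-1}N\}.
\]
For $j\in S$ we have $\Lambda\le j\le N^2$ and $j\tau\ge j^{1/5}$. Choose large $\Lambda_1<\Lambda_2<\cdots$, growing so fast that the sets $S_\nu$ are disjoint, $2\tau_{\nu+1}<\tau_\nu$, and
\[
\sum_{\mu<\nu}\sum_{j\in S_\mu}j^3\Lambda_\mu e^{j\tau_\mu}\le1/\tau_\nu .
\]
Let $a_j=j2^j+\lceil\Lambda_\nu2^je^{j\tau_\nu}\rceil$ for $j\in S_\nu$, and let $a_j=j2^j$ for all other $j$. Then (\ref{standing}) and (\ref{aper}) hold with $y=2$, and
\[
p_j=j+\sum_\nu\Lambda_\nu e^{j\tau_\nu}\mathbf 1_{\{j\in S_\nu\}}+O(2^{-j/3}),
\]
with a nonnegative error term. We call the $\nu$th term of the sum the $\nu$th block.

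\emph{The Lyapunov ratio.} Let $2\tau_{\nu+1}<\delta\le2\tau_\nu$, and drop the index $\nu$. The earlier blocks contribute at most $2/\delta$ to $\rho_3$. The later ones contribute at most $\sum_jj^4\exp(-j^{1/5})$. We have $B^2\succeq\delta^{-4}$, and everything except the current block contributes $O(\delta^{-4})$ to $B^2$ and $O(\delta^{-5})=O(B^{5/2})$ to $\rho_3$.

Let $Q$ be the largest $j\in S$ with $j(\delta-\tau)\le1$, and let $Q=N$ if there is none. Then $B^2\succeq\Lambda Q^2$. Indeed, in the first case $\lambda_Q\ge\Lambda/e$, and in the second $\delta^{-4}\ge\Lambda N^2/16$. The contribution of the current block to $\rho_3$ is at most
\[
QB^2+\Lambda Q^3\sum_{i\ge1}8^i\exp(-2^{i-1})=O(QB^2).
\]
Hence $\gamma=O(B^{-1/2}+Q/B)$. The function $\sqrt{\log\log B}/B$ is eventually decreasing, and $B\succeq\sqrt\Lambda\,Q$ with $N\le Q\le N^2$. Therefore
\[
\frac QB\sqrt{\log\log B}\preceq\Big(\frac{\log\log(\sqrt\Lambda N^2)}\Lambda\Big)^{1/2}=O(1).
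\]
This proves that $\gamma=O((\log\log B)^{-1/2})$.

\emph{Failure of the formula.} Take $\delta=\tau$ and $t=2\pi u/N$ with $0\le u<1$. Everything except the current block contributes $O(t^2\tau^{-4})=O(\Lambda)$ to $-\log\psi(t)$. Write $u=\sum_{l\in D}2^{-l}+v$, where $D\subseteq\{1,\dots,m\}$ and $0\le v<2^{-m}$. Let $\|\cdot\|$ denote the distance to the nearest integer. By subadditivity,
\[
\sum_{i=0}^{m-1}\big(1-\cos(2\pi2^iu)\big)\le2\pi\sum_{i=0}^{m-1}\|2^iu\|\le2\pi(|D|+1).
\]
So $\psi(t)^2\ge\exp(-O(\Lambda)-4\pi\Lambda|D|)$. We use Parseval's identity and sum over $D$:
\[
\max_k\BP(Y_\tau=k)\ge\sum_k\BP(Y_\tau=k)^2=\frac1{2\pi}\int_{-\pi}^\pi\psi^2
\ge\frac{e^{-O(\Lambda)}}{2^mN}\big(1+e^{-4\pi\Lambda}\big)^m .
\]
Since $B\ge2^{m-1}N$ and $13>4\pi$, it follows that $B\max_k\BP(Y_\tau=k)\to\infty$ as $\nu\to\infty$. Thus (\ref{llt}) fails, and by Theorem \ref{general}(i) so does (\ref{formula}).
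\end{proof}

\section{Asymptotics for selections and assemblies}

\begin{proof}[Proof of Theorem \ref{selection}]
Now $p_j=a_jy^{-j}$ and $\lambda_j=a_je^{-j\sigma}$. Section 2 shows that (\ref{cond}) implies (\ref{aper}) and $\ell=\infty$. It also shows that the hypotheses of the theorem imply $\gamma\to0$, (\ref{minor}) and (\ref{llt}). The last of these gives the formula for assemblies.

For selections let $\tilde Y=\sum_jj\tilde Z_j$, where the $\tilde Z_j$ are independent binomial variables with parameters $a_j$ and $\pi_j=1/(e^{j\sigma}+1)$. Then
\[
\BP(\tilde Y=n)=\tilde c_ne^{-n\sigma}\prod_j(1+e^{-j\sigma})^{-a_j}.
\]
The mean of $\tilde Y$ is continuous and decreasing in $\sigma$, and it lies between $M/2$ and $M$. So $\tilde\sigma_n$ exists and tends to $\log y$.

As $\sigma>0$, we have $\lambda_j/4\le a_j\pi_j(1-\pi_j)\le\lambda_j$. Thus the variance $\tilde B^2$ of $\tilde Y$ lies between $B^2/4$ and $B^2$. The variable $\tilde Y$ is a sum of independent multiples of Bernoulli variables, whose third absolute central moments add up to at most $\rho_3=o(\tilde B^3)$. By Lyapunov's theorem it is asymptotically normal. Moreover,
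\[
|\BE e^{it\tilde Y}|=\prod_j\big(1-2\pi_j(1-\pi_j)(1-\cos jt)\big)^{a_j/2}\le\psi(t)^{1/4}.
\]
By (\ref{minor}) with $\beta=1/4$, the inversion argument at the end of the proof of Lemma \ref{local} applies to $\tilde Y$. At $\sigma=\tilde\sigma_n$ it gives $\BP(\tilde Y=n)\sim(2\pi\tilde B_n^2)^{-1/2}$, as required.
\end{proof}

\end{document}
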